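# A short proof of the Keel–White theorem on Cox rings of Looijenga pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keel and White proved that the Cox ring of the universal deformation of a positive Looijenga pair is a double mirror algebra, so that it has a canonical basis whose structure constants count analytic disks. We give a direct proof. Factoring the coordinate functions on a disk shows that theta functions are Laurent polynomials. One inequality, the argument principle, then gives spanning, reciprocity and valuative independence together.

## 1. The theorem

We work over an algebraically closed field $\Bbbk$ of characteristic zero. Let $(X,E)$ be a smooth Looijenga pair with $U=X\setminus E$ affine, and let $E_j$ $(j\in J)$ be the components of $E$. Put
$$\mathrm{Pic}=\mathrm{Pic}(X),\qquad R=\Bbbk[\mathrm{Pic}^*],\qquad S=\operatorname{Spec}R.$$
Let $(\mathbb X,\mathbb E)\to S$ be a quasi-universal family of Gross–Hacking–Keel, with interior $\mathbb U$. For a valuation $p$ and a rational function $g$, write $g[p]$ for the value of $p$ on $g$.

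Let $G$ be the restriction to $U$ of the universal torsor of $X$. Let $V$ be the spectrum of the Keel–Yu mirror algebra of $G$, with all curve classes set to $1$. It has theta functions $\theta^G_n$, $n\in\mathrm{Sk}(G)(\mathbb Z)$. Those with $n\in\mathrm{Pic}^*$ define a map $V\to S$, with tropicalization $w:\mathrm{Sk}(V)(\mathbb Z)\to\mathrm{Pic}$.

Over $S$ we have $V\cong\operatorname{Spec}\mathcal O(\mathbb U)$ (Proposition 7 below), so $\mathbb U$ is a small resolution of $V$. Choose an snc compactification $\overline{\mathbb X}$ of $\mathbb X$ and a splitting of $\mathrm{Pic}(\overline{\mathbb X})\to\mathrm{Pic}$. The mirror algebra of $V$ then becomes an $R$-algebra $A=\bigoplus_p R\,\theta_p$, graded by $w$. Put
$$C=\{p\in \mathrm{Sk}(V):\theta^G_{E_j}[p]\ge0\text{ for all }j\},\qquad A_C=\bigoplus_{p\in C(\mathbb Z)}R\,\theta_p .$$
Let $\mathfrak a_j\subset A_C$ be spanned by the $\theta_p$ with $\theta^G_{E_j}[p]>0$.

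**Theorem** ([KW, Theorems 1.1 and 1.6, Proposition 1.2]).

**(a)** There is a graded isomorphism $A_C\cong\mathrm{Cox}(\mathbb X)$ taking $\mathfrak a_j$ to the ideal of $\mathbb E_j$. Thus $\mathrm{Cox}(\mathbb X)$ has a basis whose structure constants are naive counts of punctured Berkovich disks in $V$.

**(b)** For a GIT general ample class $L$, the quotient $\operatorname{Spec}A_C/\!/L$, with the boundary defined by the $\mathfrak a_j$, is the quasi-universal family associated with $L$.

**(c)** The basis is independent of the choices, up to multiplying each element by a character of $S$. The resulting coordinate sections of the bundles $\mathbb P H^0(\mathbb X,L)$, $L\in\mathrm{Pic}$, are permuted by the group $\mathrm{ADM}$, which changes the marking of $\mathrm{Pic}$. They are fixed by $\mathbb G_m^E$, which changes the marking of $E$.

**(d)** The basis restricts to a homogeneous basis of $\mathrm{Cox}(X)$, canonical up to individual scaling. In degree $L$ it is indexed by $w^{-1}(L)\cap C(\mathbb Z)$.

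The map $\mathbb X\to S$ depends on an orientation of $E$, and reversing the orientation composes it with inversion on $S$. The isomorphisms in (a) and (b) are over $S$ for the appropriate orientation, which is specified in §5.3.

### Earlier work

The only previous proof I know is that of Keel and White. It inducts on the charge, using mirrors of formal deformations, singularities of pairs and variation of GIT. It takes the period map from Lai–Zhou [LZ]. It takes finiteness of broken lines, reciprocity and valuative independence from Cheung–Magee–Mandel–Muller [CMMM].

Cox rings were related to cluster algebras in [GHK2, M]. Combined with [CMMM], this gives cluster theta bases when the full Fock–Goncharov conjecture of [GHKK] holds. Keel–Yu [KY] compare those theta functions with disk counts for smooth affine cluster varieties, but $V$ is usually singular. Blum–Liu [BL] construct valuatively independent bases in great generality.

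Fei [F] constructs bases with smallest Newton polytopes for Laurent phenomenon algebras. He proves a reciprocity theorem for mirrors of smooth ones, and he bounds theta exponents by regular functions, as we do in §4. His smallest polytopes come from the Cartier operator, and his reverse inequality comes from constructing disks.

### What is new

The theorem is due to Keel and White; the proof is new. It computes the double mirror directly in one torus chart (§3). It then applies a single inequality in the charts $y$ and $1/y$ (§4). It needs no scattering diagrams, induction on the charge, formal mirrors or singularity theory of mirror families. It uses no result of [LZ], [CMMM], [GHKK] or [F].

Identity (4) below is a form of the conservation of angular momentum along broken lines [C+]. Testing regularity in adjacent charts is an idea of [BFZ].

## 2. Inputs

Besides standard algebraic geometry, we use the constructions that enter the statement, and deformation invariance of curve counts on surfaces.

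### 2.1. The families

The following facts are from [GHK1]; see §§3–4 of its first arXiv version.

A *toric model* is a toric blowup of $X$ together with a contraction of disjoint internal $(-1)$-curves to a toric pair. One exists, and all fibres of $\mathbb X$ with affine interior have the same toric models.

The family $\mathbb X$ is made by blowing up sections of the boundary of a constant toric family and undoing the toric blowup. Each $E_j$ carries a marked point, and the marked period map is the identity of $S$. Different choices give marked families isomorphic in codimension one. Their nef cones are the Weyl chambers in $\mathrm{Nef}(X)$, and the family *associated with* $L$ is the one on which $L$ is ample. The map $\mathbb U\to\operatorname{Spec}\mathcal O(\mathbb U)$ is a small resolution.

### 2.2. Charts

Until §5, $V$ is any affine log Calabi–Yau variety with a small resolution and a chart in the following sense.

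Fix finite sets $I_0\subset I$ and a skew-symmetric integer matrix $(b_{kl})_{k,l\in I}$. Let $M$ and $N$ be dual copies of $\mathbb Z^I$, with unit vectors $e_k$. Define $b:N\to M$ by $b(n)_l=\sum_k n_kb_{kl}$.

A *chart* is a system of birational coordinates $(y_k)_{k\in I}$ that identifies $V$, outside codimension two, with the union of $T=\mathbb G_m^I$ and prime divisors $D_i$ $(i\in I_0)$. We require $\operatorname{ord}_{D_i}$ to be the monomial valuation with weight $1$ on $1+y_i$ and weight $b_{ik}$ on $y_k$ for $k\ne i$. In particular, $y_i=-1$ on $D_i$.

A chart identifies $\mathrm{Sk}(V)$ with $M_{\mathbb R}$. For a Laurent polynomial $g\in\Bbbk[N]=\Bbbk[Y_k^{\pm1}]$, we write $g[m]$ for the minimum of $\langle n,m\rangle$ over its exponents $n$. This is the value of $m$ on $g(y)$.

Two operations produce new charts.

* *Inversion.* The coordinates $\hat y_k=1/y_k$ form a chart with matrix $-b$.
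* *Mutation* at $i\in I_0$, the elementary transformation of [GHK2, §3]. Put $y_i'=1/y_i$. For $k\ne i$ put
$$y'_k=y_k(1+y_i)^{-b_{ik}}\ \text{ if }b_{ik}\le0,\qquad y'_k=y_k(1+y_i^{-1})^{-b_{ik}}\ \text{ if }b_{ik}\ge0.$$
This keeps the $D_k$ with $k\neq i$ and replaces $D_i$ by the closure $D_i'$ of $\{y_i=-1\}\subset T$.

### 2.3. Disk counts

We recall the construction of [KY, §§1.1–1.2] and [KWY, Construction 1.10 and Theorem 1.11]. The latter allows targets proper over an affine variety, and is what defines $A$ in the statement of the theorem.

**(D1) The disks.** Choose $\delta>0$ and a general $\xi\in\mathrm{Sk}(V)$ near $Q$. The coefficient of $\theta_Q$ in $\theta_p\theta_q$ counts certain maps
$$f:\Delta\setminus\{0,\rho\}\to V^{\rm an},\qquad \Delta=\{\zeta: v(\zeta)\ge0\},\qquad v(\rho)=\delta,$$
over an algebraically closed complete valued field. They have the following properties.

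* For rational $g\neq0$, the function $f^*g$ is meromorphic, with orders $g[p]$ at $0$ and $g[q]$ at $\rho$.
* The boundary point of $\Delta$ maps to $\xi$, and the paths from it to the punctures map into $\mathrm{Sk}(V)$.
* The winding number of $f^*y_k$, meaning the degree of its divisor on $\Delta$, is $Q_k$.

The count in each curve class is independent of $\delta$ and $\xi$. We always take $\delta$ and $|\xi-Q|$ as small as the finitely many data under discussion require.

**(D2) General position.** The curves pass through a generic point, so they are free. Hence they miss any given subset of codimension two and meet boundary divisors at general points ([KY, §3]; compare [Ko, II.3.7]). In particular they miss the exceptional locus of the small resolution. This is why the counts are naive and depend only on $V$.

**(D3) The algebra.** The class $\gamma$ of a disk in an snc compactification satisfies
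$$\gamma\cdot D=\deg f^*(D|_V)+p(D)+q(D)-Q(D)$$
for each divisor $D$, where $p(D)$ is the value of $p$ on a local equation. Weighting each disk by $z^\gamma$ gives a commutative associative algebra with $\theta_0=1$.

**(D4) The torus.** The disks lying in $T$ are those for the mirror algebra of $T$. Given $p$ and $q$ there is exactly one, and it has $Q=p+q$.

**(D5) The trace.** The coefficient of $\theta_0$ in $\theta_{p_1}\cdots\theta_{p_s}$ counts rational curves with contact orders $p_1,\dots,p_s$ at given general points of $\mathbb P^1$, which send $\infty$ to a given general point.

For Looijenga pairs with affine interior, the numbers in (D5) are log Gromov–Witten invariants [J, Theorem 1.1]. They are therefore deformation invariant [MR, Appendix A].

## 3. Theta functions in a chart

### 3.1. The argument principle

For a nonzero rational function $g$ on $V$ and a disk $f$,
$$\deg f^*\operatorname{div}_V(g)=g[Q]-g[p]-g[q].\tag{1}$$
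It suffices to check this for a Laurent polynomial. One monomial $y^n$ of $g$ dominates at $\xi$, and $\langle n,Q\rangle=g[Q]$ because $\xi$ is near $Q$. By Rouché's theorem $f^*g$ has winding number $g[Q]$. Subtracting the orders at the punctures gives (1).

Let $\Lambda$ be a lattice and $\lambda:\Lambda\to\operatorname{Div}V$ a homomorphism. Weight each disk by the monomial of $\Bbbk[\Lambda^*]$ with exponent $\deg f^*\lambda(\cdot)$, and call the resulting algebra $A_\lambda$. By (D3), it is a base change of the mirror algebra up to *rescaling*, that is, multiplying each $\theta_p$ by a character. By (1), up to rescaling it depends only on the induced map $\bar\lambda:\Lambda\to\operatorname{Cl}V$.

In particular, for every compactification and splitting, the algebra $A$ of the theorem is a rescaling of $A_\lambda$, where $\bar\lambda:\mathrm{Pic}\to\operatorname{Cl}V$ is restriction.

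The *type* of a disk is the vector $a\in\mathbb N^{I_0}\subset N$ with $a_i=\deg f^*D_i$. List the intersections with the $D_i$, with multiplicity, as $\zeta_1,\dots,\zeta_{|a|}$, where $f(\zeta_\alpha)\in D_{i_\alpha}$. Then
$$f^*y_k=\varepsilon_k\,\zeta^{p_k}(\zeta-\rho)^{q_k}\prod_\alpha(\zeta-\zeta_\alpha)^{b_{i_\alpha k}},\tag{2}$$
where $\varepsilon_k$ is a unit on $\Delta$ and so has constant valuation $\xi_k$. Taking degrees gives $Q=p+q+b(a)$.

Let $c(p,q;a)$ be the number of disks of type $a$. We obtain a $\Bbbk[t_i:i\in I_0]$-algebra $\mathcal A$ with
$$\theta_p\theta_q=\sum_a c(p,q;a)\,t^a\,\theta_{p+q+b(a)},\qquad c(p,q;0)=1.\tag{3}$$
The $D_i$ generate $\operatorname{Cl}V$. Hence **every $A_\lambda$ is obtained from $\mathcal A$ by substituting characters for the $t_i$ and rescaling.** This holds for every chart.

Affineness enters through one function. No nonzero point of the skeleton has a centre on $V$. So a general linear combination $h_1$ of generators of $\mathcal O(V)$ has $h_1[m]<0$ for all $m\ne0$. Multiply a nonzero function vanishing on all the $D_i$ by a high power of $h_1$. This gives
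$$h\in\mathcal O(V)\ \text{ vanishing on every }D_i,\qquad h[m]\le0\ \text{ for all }m\in M_{\mathbb R}.$$
Applying (1) to $h$ gives $|a|\le-h[p]-h[q]$, so the sum (3) is finite.

### 3.2. A product formula

By (D2), $f^*y_{i_\alpha}$ takes the value $-1$ at $\zeta_\alpha$. Take valuations in (2) and sum over any set $\Omega$ of indices. The terms involving two indices of $\Omega$ cancel by skew-symmetry, leaving
$$\sum_{\alpha\in\Omega}\Big(\xi_{i_\alpha}+p_{i_\alpha}v(\zeta_\alpha)+q_{i_\alpha}v(\zeta_\alpha-\rho)+\sum_{\beta\notin\Omega}b_{i_\beta i_\alpha}v(\zeta_\alpha-\zeta_\beta)\Big)=0.\tag{4}$$
Terms with $i_\beta=i_\alpha$ are omitted.

Let $\sigma=\{m\in M:m_i\ge0\text{ for all }i\in I_0\}$ and $\mathbf 1=\sum_k e_k$. Write $a=a^{\rm in}+a^{\rm out}$, where $a^{\rm in}$ counts the $\zeta_\alpha$ with $v(\zeta_\alpha)>\delta$.

**Lemma 1.** If $p\in\sigma$, then $\langle a^{\rm in},Q\rangle\le0$. If $q\in\sigma$, then $\langle a^{\rm out},Q\rangle\le0$.

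*Proof.* Apply (4) to the inner points. The $p$-terms are nonnegative, and the valuations in the last two kinds of terms lie in $[0,\delta]$. So $\langle a^{\rm in},\xi\rangle\le O(\delta)$. Since $\langle a^{\rm in},Q\rangle$ is an integer, it is at most $0$. For the outer points, the $q$-terms are nonnegative and the other valuations lie in $[0,\delta]$, so the same argument applies. ∎

**Lemma 2.** If $p,q\in\sigma$, then $\theta_p\theta_q=\theta_{p+q}$.

*Proof.* Lemma 1 and skew-symmetry give $\langle a,p+q\rangle=\langle a,Q\rangle\le0$. If $p+q$ is interior to $\sigma$, this forces $a=0$. In general we therefore have
$$\theta_p\theta_q\theta_{\mathbf 1}=\theta_{p+q+\mathbf 1}=\theta_{p+q}\theta_{\mathbf 1}.$$
By (3), every theta function is invertible modulo each power of the ideal $(t)$, so we can cancel $\theta_{\mathbf 1}$. ∎

### 3.3. The Laurent property

In the $(t)$-adic completion of $\mathcal A$, the map $q\mapsto\theta_q$ on $\sigma$ extends to a homomorphism $m\mapsto x^m$ from $M$ to the units. Since $x^m\equiv\theta_m \pmod{(t)}$, the completion is $\Bbbk[M][[t]]$. Write $x_k=\theta_{e_k}$.

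Reduce (3) modulo a power of $(t)$, and take all $q_i$ so large that the surviving terms are indexed by points of $\sigma$. Dividing by $x^q$ gives
$$\theta_p=x^pF_p\big((t_ix^{b(e_i)})_{i\in I_0}\big).\tag{5}$$
Here $F_p$ is a power series in the $Y_i$ $(i\in I_0)$ with constant term $1$. **Its coefficient at $Y^a$ equals $c(p,q;a)$ whenever all $q_i$ are large**, in terms of $p$ and $|a|$.

**Proposition 3.** Each $F_p$ is a polynomial.

*Proof.* With $h$ as in §3.1, put
$$\kappa=1-2h[p],\qquad C_0=1-h[\mathbf 1],\qquad C_1=\max|p_k|+\kappa\max|b_{kl}|.$$
Let $a$ be an exponent of $F_p$ with $|a|\ge\kappa$. For $q=d\mathbf 1$ with $d$ large, there is a disk of type $a$ with
$$\xi_k>d/2\ \text{ for all }k,\qquad h[\xi]+\delta\,h[q]>-C_0d.$$

Let $\tau$ be the $\kappa$-th largest of the numbers $\tau_\alpha=v(\zeta_\alpha)$. Put $\Sigma=\sum_\alpha\min(\tau,\tau_\alpha)$, so that $\Sigma\ge\kappa\tau$. Write
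$$f^*h=\zeta^{h[p]}(\zeta-\rho)^{h[q]}\prod_\alpha(\zeta-\zeta_\alpha)\cdot\varphi.$$
Then $\varphi$ is holomorphic, and $v(\varphi)\ge h[\xi]$ on $\Delta$ by the maximum principle.

Evaluate at the boundary point of the disk $\{v(\zeta)\ge\tau\}$. This point maps into the skeleton, where $h$ has valuation at most $0$. Therefore
$$0\ \ge\ \tau h[p]+\delta h[q]+\Sigma+h[\xi]\ \ge\ \Sigma/2-C_0d.$$

Now apply (4) to $\Omega=\{\alpha:\tau_\alpha\le\tau\}$. Fewer than $\kappa$ indices $\beta$ lie outside $\Omega$, and they satisfy $v(\zeta_\alpha-\zeta_\beta)=\tau_\alpha$ for $\alpha\in\Omega$. The $q$-terms are nonnegative, so
$$|\Omega|\,d/2\le C_1\sum_{\alpha\in\Omega}\tau_\alpha\le C_1\Sigma\le2C_0C_1d.$$
Hence $|a|<\kappa+4C_0C_1$, a bound independent of $a$. ∎

### 3.4. Regularity

Write $[r]_+=\max(r,0)$.

**Lemma 4.** Let $i\in I_0$ and $p=-e_i+\sum_k[-b_{ik}]_+e_k$. Then $F_p=1+Y_i$.

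*Proof.* Use primes for the chart mutated at $i$. In that chart $p$ is the $i$-th unit vector. Also $Q_i'=-Q_i$, and $Q_k'-Q_k$ depends only on $Q_i$.

Let $a$ be an exponent of $F_p$, and take a disk of type $a$ with all $q_k$ large. We have $a_k'=a_k$ for $k\ne i$. Since
$$\operatorname{div}_V(1+y_i)=D_i+D_i'-\sum_{k\in I_0}[b_{ik}]_+D_k,$$
formula (1) gives
$$a_i+a_i'=1+\sum_k[b_{ik}]_+a_k.\tag{6}$$

Lemma 1 in the first chart gives $a^{\rm out}=0$. Lemma 1 in the mutated chart then gives
$$\sum_{k\ne i}a_kQ_k'\le a_i'Q_i.$$
Fix $q_i$ and let the other $q_k$ tend to infinity. The right side stays fixed by (6), so $a_k=0$ for $k\ne i$.

Thus $a_i+a_i'=1$, and $a$ is $0$ or $e_i$. By (6), the disks with $a=e_i$ are exactly those with $a'=0$. By (D4) there is one such disk. ∎

For $m\in M$ define
$$H_m=\{g\in\Bbbk[N]:\operatorname{ord}_{D_i}g(y)\ge-m_i\text{ for all }i\in I_0\}.$$
Let $\hat H_m$ and $\hat F_m$ be the analogues of $H_m$ and $F_m$ for the chart $\hat y$.

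**Proposition 5.** $F_m\in\hat H_m$ and $\hat F_m\in H_m$.

*Proof.* By symmetry it suffices to prove the first claim. Fix $i\in I_0$. Embed $\Bbbk(x,t)$ in $\Bbbk(V)(x)$ by setting $t_lx^{b(e_l)}=\hat y_l$. Let $\nu$ be the Gauss extension of $\operatorname{ord}_{D_i}$ with $\nu(x_i)=1$ and $\nu(x_k)=0$ for $k\ne i$. Then $\nu(t_l)=-b_{il}-b_{li}=0$.

The theta functions of the unit vectors of the mutated chart are the $x_k$ with $k\ne i$ and, by Lemma 4, the element $x^p(1+\hat y_i)$. All of them have $\nu=0$.

Apply §3.1 and Proposition 3 to the mutated chart. They show that $\theta_m$ is a Laurent polynomial in these elements, with coefficients in $\Bbbk[t^{\pm1}]$. Hence
$$0\le\nu(\theta_m)=m_i+\operatorname{ord}_{D_i}F_m(\hat y).\qquad∎$$

## 4. One inequality

**Proposition 6.**

1. *(Reciprocity.)* $F_p[m]=\hat F_m[p]$ for all $p,m\in M$.
2. *(Basis.)* The polynomials $Y^n\hat F_{m-b(n)}$, $n\in N$, form a basis of $H_m$. The polynomials $Y^nF_{m+b(n)}$ form a basis of $\hat H_m$.
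3. *(Independence.)* Every basis element occurring in the expansion of $g$ has its Newton polytope inside that of $g$. So the value of any monomial valuation on $g$ is its minimum on these basis elements.

*Proof.* Let $g\in H_m$ have a nonzero constant term and no term of negative total degree. We claim that
$$F_p[m]\ge g[p]\qquad\text{for all }p\in M.\tag{7}$$
Let $a$ be an exponent of $F_p$, and take a disk of type $a$ with $q=d\mathbf 1$. We have $g[q]=0$ and $g[Q]\le0$. So (1) gives
$$-\langle a,m\rangle\le\deg f^*\operatorname{div}_Vg(y)=g[Q]-g[p]-g[q]\le-g[p],$$
which proves (7).

By Proposition 5 we may take $g=\hat F_m$, which gives $F_p[m]\ge\hat F_m[p]$. Exchanging $y$ and $\hat y$ gives the reverse inequality. This proves part 1. Now (7) reads $\hat F_m[p]\ge g[p]$ for all $p$, that is,
$$\operatorname{Newt}(\hat F_m)\subset\operatorname{Newt}(g).$$

Next let $g\in H_m$ be any nonzero element, and let $Y^n$ be a monomial of least total degree in $g$. Apply the inclusion to $Y^{-n}g\in H_{m-b(n)}$. It shows that the element $Y^n\hat F_{m-b(n)}$ of $H_m$ is supported in $\operatorname{Newt}(g)$.

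Subtracting a multiple of this element removes $Y^n$ and otherwise changes only terms of higher degree. Repeat. The process stays inside $\operatorname{Newt}(g)$, so it ends. This proves spanning and part 3. Linear independence is clear from the lowest terms. The statements for $\hat H_m$ follow by symmetry. ∎

## 5. Proof of the theorem

### 5.1. A chart on the family

Fix a toric model, with exceptional curves indexed by $I_0$, and put $I=I_0\sqcup J$. Let $T\subset\mathbb X$ be the family of open tori. Its complement consists of the exceptional divisors $D_i$ and the divisors $D_j=\mathbb E_j$. Write $D(m)=\sum_k m_kD_k$.

Let $u_k\in\mathbb Z^2$ be the primitive vector of the toric divisor that contains the $k$-th blown-up point or marked point. Put $b_{kl}=u_k\wedge u_l$, and let $\chi_k$ be the character with exponent $(\cdot)\wedge u_k$. On each fibre, let $y_k$ be the multiple of $\chi_k$ that equals $-1$ at the $k$-th point. Then
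$$\operatorname{div}\hat y^n=D(b(n)).$$
Splicing the divisor sequence $0\to\mathbb Z^2\to M\to\mathrm{Pic}\to0$ with its dual gives an exact sequence
$$0\to\mathrm{Pic}^*\to N\xrightarrow{\,b\,}M\xrightarrow{\,D\,}\mathrm{Pic}\to0.\tag{8}$$

For $\gamma\in\mathrm{Pic}^*$, the function $y^\gamma$ is the marked period $z^\gamma$, provided the sign of $\wedge$ matches the orientation. It suffices to check this on the toric blowup, for two kinds of classes.

* For an exceptional curve meeting $E_j$, both sides equal $y_j/y_i$, the ratio of the coordinates of the blown-up point and the marked point.
* For a general curve pulled back from the toric surface, the product of the values of $-\chi_j$ at its boundary points is $1$, by Vieta's formula. So its period is $\prod_j(y_j/\chi_j)^{\gamma\cdot E_j}=y^\gamma$.

Thus $y:T\to\mathbb G_m^I$ is a map of $\mathbb G_m^2$-torsors over $S$, and hence an isomorphism. Each $D_i$ arises by blowing up the locus $y_i=-1$ in a toric divisor. So $y$ is a chart on $V_0=\operatorname{Spec}\mathcal O(\mathbb U)$, and §§3–4 apply to $V_0$.

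### 5.2. The first mirror

The sections cutting out the curves $D_k\cap X$ are coordinates on an open torus of $G$. They identify $\mathrm{Sk}(G)(\mathbb Z)$ with $N$, and $E_j$ with $e_j$.

**Proposition 7.** The map $\theta_n^G\mapsto\vartheta_n:=y^n\hat F_{-b(n)}(y)$ is an isomorphism $\mathcal O(V)\to\mathcal O(V_0)$ over $S$.

*Proof.* By Proposition 6, the $\vartheta_n$ form a basis of $H_0=\mathcal O(V_0)$. Also $\vartheta_\gamma=z^\gamma$ for $\gamma\in\mathrm{Pic}^*$. Formulas (3) and (5) in the chart $\hat y$ give
$$\vartheta_n\vartheta_{n'}=\sum_ac\big(b(n),b(n');a\big)\,\vartheta_{n+n'+a}.$$

Let $\operatorname{Tr}$ denote the coefficient of the unit. The pairing $\operatorname{Tr}(gg')$ is nondegenerate: if $n$ has least total degree among the indices in $g=\sum c_n\vartheta_n$, then $\operatorname{Tr}(g\vartheta_{-n})=c_n$. So it suffices to compare traces of products of basis elements.

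Put $a=-\sum_l n_l$. By (D5), $\operatorname{Tr}(\vartheta_{n_1}\cdots\vartheta_{n_s})$ counts rational curves in $V_0$ of type $a$, with contact orders $b(n_l)$ at given points $\rho_l$. Characters of $S$ have no zeros or poles on such a curve, so it lies in a general fibre. By deformation invariance we may count in $U$ instead.

These curves in $U$ correspond bijectively, by projection, to the curves in $G$ counted by $\operatorname{Tr}(\theta^G_{n_1}\cdots\theta^G_{n_s})$. Indeed, the unique lift with contact orders $n_l$ that sends $\infty$ to the prescribed point $(c_k)$ has coordinates
$$c_k\prod_l(\zeta-\rho_l)^{(n_l)_k}\prod_{i_\alpha=k}(\zeta-\zeta_\alpha).$$
Both counts vanish unless $a\in\mathbb N^{I_0}$. ∎

From now on we identify $V$ with $V_0$ in this way. Remark 1 shows that any other identification gives the same theorem. We have $w(m)=[D(m)]$.

### 5.3. Proof of (a)

Choose a section $\ell:\mathrm{Pic}\to M$ in (8), and put $t^n=z^{n\circ\ell}\in R$ for $n\in N$. By §3.1, after rescaling, $A=\mathcal A\otimes_{\Bbbk[t]}R$. By definition,
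$$\mathrm{Cox}(\mathbb X)=\bigoplus_LH^0\big(\mathbb X,\mathcal O(D(\ell L))\big)\ \subset\ \bigoplus_L\Bbbk[\hat y^{\pm1}]\,x^{\ell L}.$$

By (8), the rule $\hat y^n=t^nx^{b(n)}$ identifies the ring on the right with $R[M]$. It sends $z^\gamma$ to $\hat y^\gamma$, so it is $R$-linear when $\mathbb X$ is given the orientation opposite to that of §5.1. Formula (5) therefore defines a graded homomorphism
$$\iota:A\to R[M],\qquad \iota(\theta_m)=x^mF_m(\hat y).$$

The elements $t^n\theta_{\ell L+b(n)}$, $n\in N$, form a $\Bbbk$-basis of the degree $L$ part of $A$. The map $\iota$ sends them to the basis of $\hat H_{\ell L}=H^0(\mathbb U,L)$ given by Proposition 6. Hence
$$\iota:A\xrightarrow{\ \sim\ }\bigoplus_LH^0(\mathbb U,L).$$

The divisor of $\iota(\theta_m)$ on $\mathbb X$ is
$$\Theta_m=D(m)+\operatorname{div}F_m(\hat y).\tag{9}$$
Let $Z$ be a boundary divisor of any toric blowup. The corresponding point of $\mathrm{Sk}(G)$ is $n=(\operatorname{ord}_ZD_k)_k$. The valuation $\operatorname{ord}_Z$ is monomial in $\hat y$, with weight $-b(n)$. By reciprocity and Proposition 7,
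$$\operatorname{ord}_Z\Theta_m=\langle n,m\rangle+F_m[-b(n)]=\langle n,m\rangle+\hat F_{-b(n)}[m]=\theta^G_Z[m].\tag{10}$$

By Proposition 6(3), the order of $\iota(\sum r_m\theta_m)$ along $\mathbb E_j$ is therefore the minimum of $\theta^G_{E_j}[m]$ over the $m$ with $r_m\ne0$. So $\iota(A_C)=\mathrm{Cox}(\mathbb X)$, and $\iota(\mathfrak a_j)$ is the ideal of $\mathbb E_j$. ∎

### 5.4. Proof of (b)

The GIT chambers of a Cox ring are its Mori chambers [HK]. So a GIT general ample $L$ is ample on its associated family $\mathbb X_L$, which has the same Cox ring as $\mathbb X$. By (a),
$$\operatorname{Spec}A_C/\!/L=\operatorname{Proj}\bigoplus_{d\ge0}H^0(\mathbb X_L,dL)=\mathbb X_L,$$
and $\mathfrak a_j$ cuts out $\mathbb E_j$. ∎

### 5.5. Proof of (c)

Changing the compactification, the splitting or $\ell$ only rescales, by §3.1 and (9). The torus $\mathbb G_m^E$ fixes each $D_k$ and each $y_i$ with $i\in I_0$, so it fixes each $\Theta_m$.

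We show next that the divisors do not depend on the toric model or the orientation. A second choice gives, through Proposition 7, a second chart on $V$. It gives divisors $\Theta'_p$ on $\mathbb X$ for $p\in\mathrm{Sk}(V)(\mathbb Z)$. We claim that $\Theta_p=\Theta'_p$.

Both divisors come from members of $R$-bases, so neither has a vertical component. We may therefore compare them on the generic fibre. Both are effective on the interior and have class $w(p)$. By (10), they have the same order along every boundary divisor of every toric blowup.

First let $p$ be the $k$-th unit vector of the second chart, so that $\Theta_p'=D_k'$. Then $\Theta_p-\Theta_p'$ is the divisor of a rational function. On the toric blowup carrying the second model, this function has no poles except possibly along one $(-1)$-curve. So it is constant, and $\Theta_p=D_k'$.

Now let $p$ be arbitrary, with coordinates $m$ in the second chart. By §3.1, formula (5) for that chart holds in $A$ after rescaling and clearing denominators. Applying $\iota$ gives
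$$\Theta_p=D'(m)+\operatorname{div}F'_m\big((\mu_i\hat y'_i)_i\big),$$
with units $\mu_i\in R$ independent of $p$. For the point of Lemma 4 we have $m_i=-1$ and $F_m'=1+Y_i$. Effectivity along $D_i'$ then forces $\mu_i=1$. This proves the claim.

An element of $\mathrm{ADM}$ acts on $\mathbb X$ by an isomorphism in codimension one, which is an isomorphism of pairs on general fibres. It carries one toric model, with its chart and its divisors (9), to another. By the claim it permutes the $\Theta_p$. It preserves the effective ones, which are those with $p\in C$. ∎

### 5.6. Proof of (d)

Let $s\in S$ be a period point of $X$. We show that $H^0(\mathbb X,L)\to H^0(X,L)$ is onto for every $L$. Cohomology and base change then gives $\mathrm{Cox}(X)=\mathrm{Cox}(\mathbb X)\otimes_R\Bbbk(s)$, and (d) follows from (a) and (c).

Since $U$ is affine, there is an effective ample divisor $W$ with support $E$. We may assume that $L$ is effective, and we induct on $L\cdot W$.

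If $L$ is nef, then $L-(K_X+E-\epsilon W)\equiv L+\epsilon W$ is ample, and $(X,E-\epsilon W)$ is klt for small $\epsilon>0$. So $H^1(X,L)=0$ by Kawamata–Viehweg vanishing, and all sections extend.

Otherwise $L\cdot B<0$ for an irreducible curve $B$ with $B^2<0$. By adjunction and the affineness of $U$, the curve $B$ is a component of $E$ or a $(-1)$-curve. Its defining section extends to $\mathbb X$, in the second case because $H^1(X,\mathcal O(B))=0$. Every section of $L$ is this section times a section of $L-B$, which extends by induction. ∎

## 6. Two remarks

**Remark 1 (other identifications).** Two identifications $V\cong V_0$ over $S$, such as ours and the one used in [KW], differ by an automorphism $\phi$ of the generic fibre $U_K$, where $K=\Bbbk(S)$.

For an oriented toric model, choose an origin in its torus and write $y_i=t_i\chi_i$. The class
$$\sum_{i\in I_0}[D_i]\otimes t_i\in\mathrm{Pic}(U_K)\otimes K^*$$
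does not depend on the origin. Choosing the origin given by $\ell$ shows that it is the restriction map $\bar\lambda$, viewed in the direct summand $\operatorname{Cl}(V_0)\otimes\mathrm{Pic}^*$. Reversing the orientation changes its sign.

The automorphism $\phi$ extends to an isomorphism between toric blowups, so it permutes toric models. Hence $\phi^*\bar\lambda=\pm\bar\lambda$. By §3.1 the two identifications give the same algebra $A$, up to rescaling and reversal of orientation.

**Remark 2 (special fibres).** Affineness of the interior is needed in (d). Suppose a fibre contains an internal $(-2)$-curve $B$. For large $d$ the class $L=dW+B$ is ample on $X$, but on that fibre
$$h^0(L)\ge\chi(dW)=\chi(L)+1=h^0(X,L)+1.$$
So the theta functions of degree $L$ cannot span there. For this reason we assert the specialization at $1\in S$ stated in [KW, Theorem 1.4] only when that fibre has affine interior.
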